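\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\newtheorem{recipe}{Recipe}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Complete Ruzsa--Szemer\'edi Hypergraphs and the
Erd\H{o}s--Rothschild Problem for Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $3$-uniform hypergraphs on $n$ vertices, of any density below the
Tur\'an density of the tetrahedron, in which every edge lies in at least one
and at most $(\log\log n)^{O(\log\log\log\log n)}$ tetrahedra. For simplices in
$4$-uniform hypergraphs the corresponding bound is $2^{O(\log^* n)}$, and each
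further increase in the uniformity gains one level of the inverse Ackermann
hierarchy. This improves the bound $n^{O(1/\log\log n)}$ of Alon and Shraibman
in every uniformity greater than two. The hypergraphs come from Number On the
Forehead protocols in which the last player only runs tests that almost
every legal input passes.
\end{abstract}

\section{Introduction}

Let $K_k$ be the complete $(k-1)$-uniform hypergraph, or $(k-1)$-graph, on $k$
vertices. Consider the $(k-1)$-graphs with $n$ vertices and at least $cn^{k-1}$
edges in which each edge belongs to a copy of $K_k$, and let $h_{k-1}(n,c)$ be
the largest $h$ such that all of them have an edge belonging to at least $h$
copies. Estimating $h_2(n,c)$ is a problem of Erd\H{o}s and Rothschild
\cite{Er}. Write $d_k=\lim \mathrm{ex}(n,K_k)/n^{k-1}$, where
$\mathrm{ex}(n,K_k)$ is the Tur\'an number. For $c>d_k$, supersaturation
\cite{ES} makes $h_{k-1}(n,c)$ linear in $n$. For $0<c<d_k$ it still tends to
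infinity, by the removal lemmas of \cite{RSz,Go,NRS,RS}, but the resulting lower
bounds grow extremely slowly.

Fox and Loh \cite{FL} proved that $h_2(n,c)\le n^{O(1/\log\log n)}$ for
$c<1/4$. Building on their idea, Alon, Moitra and Sudakov \cite{AMS} found
nearly complete graphs that split into $n^{1+o(1)}$ induced matchings. Alon and
Shraibman \cite{AS} derived both results from protocols in the Number On the
Forehead (NOF) model and extended them to hypergraphs. In particular they showed
that
\[
h_{k-1}(n,c)\le n^{O(1/\log\log n)}\qquad\text{for all } k\ge3,\ c<d_k .
\]
For $k\ge4$ one can do better with known protocols. Let the last player stay
silent while the other $k-1$ run the Exactly-$N$ protocol of Chandra, Furst and
Lipton \cite{CFL}, based on the sets of Behrend \cite{Be} and Rankin \cite{Ra}.
This gives
\[
h_{k-1}(n,c)\le \exp\left(O\left((\log n)^{1/\lceil\log_2(k-1)\rceil}\right)\right),
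\]
and the protocols of \cite{HPSSS} improve the implied constant. We know of no
better bound in the literature.

The purpose of this paper is to show that for $k\ge4$ the truth is far smaller.
Logarithms are to base $2$. Put $\lambda_0=\log$, and let $\lambda_{i+1}(x)$ be
the number of times $\lambda_i$ must be applied to $x$ to reach a value at most
$1$. Thus $\lambda_1=\log^*$, and the functions $\lambda_i$ form the inverse
Ackermann hierarchy. Define
\[
\ell_4(n)=\log\log\log n\cdot\log\log\log\log n,
\qquad \ell_k(n)=\lambda_{k-4}(n)\quad\text{for } k\ge5 .
\]

\begin{theorem}\label{t1}
For every $k\ge4$ there is a $b>0$ such that, for every fixed $c<d_k$ and all
sufficiently large $n$,
\[
h_{k-1}(n,c)\le 2^{b\,\ell_k(n)} .
\]
\end{theorem}

In particular $h_3(n,c)=(\log n)^{o(1)}$ and $h_4(n,c)\le2^{O(\log^*n)}$.
Moreover, no fixed $\lambda_i$ is a lower bound for $h_{k-1}(n,c)$ for all $k$,
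so the Ackermann-type behavior of the known lower bounds cannot be avoided.

We obtain the same improvement for decompositions of nearly complete
hypergraphs. A $(k-1)$-graph is a \emph{partial Steiner system} if every
$(k-2)$-set lies in at most one of its edges. We call a subgraph $F$ of a
$(k-1)$-graph $G$ \emph{induced} if it contains every edge of $G$ all of whose
$(k-2)$-subsets lie in edges of $F$. For graphs this is the usual notion. For
hypergraphs it is the property that the argument of \cite{AS} provides, namely
the absence of stars. It is weaker than being induced on a set of vertices; see
Section~\ref{s5}. The number of systems obtained in \cite{AS} is
$n^{1+O(1/\log\log n)}$.

\begin{theorem}\label{t2}
For every $k\ge4$ there is a $b>0$ such that, for all sufficiently large $n$,
some $(k-1)$-graph with $n$ vertices and $(1-o(1))\binom{n}{k-1}$ edges can be
partitioned into at most $n\cdot2^{b\,\ell_k(n)}$ induced partial Steiner
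systems.
\end{theorem}

The constructions mentioned above start from one linear equation. We use a
triangular system of equations instead, in which later equations place on the
foreheads additive shares of the messages needed to verify earlier ones. The
main step shortens these messages by a power without any charged communication.
Like \cite{Be}, it detects errors by sums of squares, and like \cite{FL,AMS}, it
uses concentration to obtain tests that are almost always passed. The other
ingredient is a way to compare a message with its shares while the last player
is restricted to such tests.

Section~\ref{s2} sets up the notation, states a version of the recipe of
\cite{AS}, and gives a simple example of the use of shares. In Section~\ref{s3}
we construct the protocols and deduce Theorems~\ref{t1} and~\ref{t2}.
Section~\ref{s4} shows that the recipe produces the required hypergraphs, and
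Section~\ref{s5} summarizes the bounds and what remains open.

\section{From communication to hypergraphs}\label{s2}

\subsection{Background and notation}

Throughout, $k\ge4$ is fixed and implied constants may depend on it.

\paragraph{Cylinder intersections and boxes}
An input is a tuple $x=(x_1,\dots,x_k)$ in a product
$X=X_1\times\dots\times X_k$ of finite sets. The entry $x_i$ is written on the
forehead of player $i$, who sees all the other entries. A \emph{relation} is a
subset of $X$. A function on $X$, or a subset of $X$, \emph{depends only on}
$S\subseteq[k]$ if it is determined by $(x_i)_{i\in S}$. A \emph{cylinder
intersection} is a set $T_1\cap\dots\cap T_k$, where $T_i$ depends only on
$[k]\setminus\{i\}$.

For $r\le k-1$, an \emph{$r$-box} is an intersection of sets, each of which
depends only on some $S$ with $k\in S$ and $|S|\le r$. Membership in a box can
be checked without the last player.

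\paragraph{Circuits}
An \emph{$r$-circuit of size $d$} is a Boolean circuit of two-input NAND gates,
with at most $d$ inputs and gates in total, in which each input is an arbitrary
Boolean function of at most $r$ foreheads. It is \emph{anchored} if each input
depends only on some $S$ with $k\in S$ and $|S|\le r$. A relation \emph{has}
such a circuit if it is the set on which the circuit outputs $1$.

\paragraph{Permutations and extensions}
Following \cite{LPS}, a set $\Lambda\subseteq V^k$ is a \emph{permutation of
order $|V|$} if any values of any $k-1$ coordinates have exactly one completion
in $\Lambda$.

An \emph{extension} of $X$ consists of finite abelian $2$-groups
$G_1,\dots,G_m$ and equations
\[
y^{(j)}_1+\dots+y^{(j)}_k=\phi_j\bigl(x,y^{(1)},\dots,y^{(j-1)}\bigr),
\qquad j=1,\dots,m,
\]
where the $\phi_j$ are arbitrary functions. The \emph{share}
$y_i^{(j)}\in G_j$ is added to forehead $i$. We say that the $j$th equation
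\emph{shares} $\phi_j$, and that $y$ is \emph{valid for $x$} if all the
equations hold. The \emph{length} of the extension is the integer
$\sum_j\log|G_j|$. Solving the equations in order gives two facts.
\begin{itemize}
\item If $\Lambda$ is a permutation, then so is
$\{(x,y): x\in\Lambda,\ y\text{ valid for }x\}$.
\item Fix $x$ and choose a valid $y$ uniformly at random. Given
$y^{(1)},\dots,y^{(j-1)}$, any $k-1$ of the shares
$y^{(j)}_1,\dots,y^{(j)}_k$ are uniform and independent.
\end{itemize}

\paragraph{Reductions and protocols}
Let $R$ be a relation on $X$. An \emph{$r$-reduction} from $R$ consists of an
extension and three objects on the extended inputs: a relation $R'$, called the
\emph{target}, a cylinder intersection $T$, and $r$-boxes
$\cB_1,\dots,\cB_M$. The pair $(x,y)$ is \emph{accepted} if it lies in
$R'\cap T\cap\bigcup_j\cB_j$. We require the following.
\begin{description}
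\item[Soundness.] If $(x,y)$ is accepted, then $x\in R$ and $y$ is valid for
$x$.
\item[Completeness.] For every $x\in R$, a uniformly random valid $y$ gives an
accepted pair with probability at least $1-\eps$.
\end{description}
We call $\log M$ the \emph{cost} and $\eps$ the \emph{error}. The conditions
defining $T$ are the \emph{free tests}. An \emph{$r$-protocol} is an
$r$-reduction whose target is the set of all extended inputs.

A reduction may itself be chosen at random. In that case soundness must hold for
every outcome, and the probability in the completeness condition includes this
choice. In each statement below, the length of the extension is determined by
the numerical parameters of the statement. It depends neither on the relation
nor on the random choices.

An $r$-reduction from $R$ to $R'$ can be composed with an $r$-reduction from
$R'$ to $R''$: concatenate the extensions, impose both sets of free tests, and
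take pairwise intersections of boxes. Costs, errors and lengths add.

\paragraph{Codes}
We need two facts from coding theory.

\begin{lemma}[Spielman \cite{Sp}]\label{code}
There is an absolute constant $0<\delta<1$ such that for every $d$ there is a
map $E:\{0,1\}^d\to\{\pm1\}^D$, with $d\le D=O(d)$, having the following
properties. It is computed by a circuit of size $O(d)$, the first $d$ signs of
a codeword spell its message, and distinct codewords differ in at least
$\delta D$ places.
\end{lemma}

\begin{lemma}\label{check}
For $1\le e\le n$ there is a $0/1$ matrix $P_{n,e}$ with $n$ columns and
$O(e\log(n+1))$ rows with the following property. If $q$ is a power of $2$ and
$v\in\Z_q^n$ has at least one and at most $e$ nonzero entries, then
$P_{n,e}v\ne0$.
\end{lemma}

\begin{proof}
For $q=2$, a random matrix with more than $e\log(n+1)$ rows works with positive
probability, by the union bound. The same matrix works for every $q$, as one
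sees by dividing $v$ by the largest power of $2$ that divides all its entries.
\end{proof}

\subsection{A recipe}

\begin{center}
\fbox{\begin{minipage}{5.8in}
\begin{recipe}[from protocols to hypergraphs]\label{recipe}\mbox{}
\begin{enumerate}
\item Choose a permutation $\Lambda$ of order $N$.
\item Find a cylinder intersection $T$ and $(k-1)$-boxes $\cB_1,\dots,\cB_M$
such that the set $\cA=T\cap\bigcup_j\cB_j$ is contained in $\Lambda$.
\item Check that $|\cA|=(1-o(1))N^{k-1}$.
\end{enumerate}
\end{recipe}
\end{minipage}}
\end{center}

The next theorem adapts Theorem~2.1 of \cite{AS} to our setting. We prove it in
Section~\ref{s4}.

\begin{theorem}\label{main}
Let $M(n)=n^{o(1)}$ be nondecreasing. Suppose that Recipe~\ref{recipe} can be
carried out with at most $M(N)$ boxes whenever $N$ is a sufficiently large power
of $2$. Then:
\begin{enumerate}
\item For every $\eps>0$ there is a $C$ such that, for all large $n$, some
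$(k-1)$-graph with $n$ vertices and at least $(1-\eps)\binom n{k-1}$ edges can
be partitioned into at most $CM(n)n$ induced partial Steiner systems.
\item For every fixed $c<d_k$ we have $h_{k-1}(n,c)=O_c(M(n))$.
\end{enumerate}
\end{theorem}

\subsection{Using shares: an example}\label{example}

Our first reduction moves the inputs of a circuit onto the foreheads. It
computes an inner product with a shared vector one share at a time, a device
familiar from private information retrieval \cite{CGKS}.

\begin{lemma}\label{anchored}
Let $r\le k-2$ and $d\ge2$. A relation with an anchored $r$-circuit of size $d$
has an $(r+1)$-reduction of cost $O(1)$, error $0$ and length $O(d\log d)$, whose
target has a $1$-circuit of size $O(d\log d)$.
\end{lemma}

\begin{proof}
Assign each input of the circuit to a set $S\ni k$ of size $r$ that determines
it. Pad the inputs assigned to $S$ to a string of $d$ bits, and let
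$f_S\in\{\pm1\}^D$ be its encoding under Lemma~\ref{code}. Let $q$ be a power of
$2$ with $4D\le q<8D$. For each $S$, share $f_S$ in $\Z_q^D$. Denote the shares
by $v^S_1,\dots,v^S_k$ and their sum by $s_S$.

The target requires that every $s_S$ be a codeword and that the given circuit
accept the corresponding messages. It has a $1$-circuit of size $O(d\log d)$,
which adds the shares, re-encodes the first $d$ signs of each sum, compares, and
runs the given circuit. It remains to enforce $s_S=f_S$.

Partition $\Z_q$ into $O(1)$ intervals of diameter at most $\delta D/k$. A box
specifies, for all $S$ and $i$, the interval containing $\ip{f_S}{v_i^S}$. This
number depends only on $S\cup\{i\}$, so we get $O(1)$ sets that are
$(r+1)$-boxes. Keep those for which, for every $S$, one can pick a number from
each of the $k$ intervals with sum $D$ modulo $q$. Valid shares always lie in a
box that is kept.

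Conversely, for an accepted input, $D-\ip{f_S}{s_S}$ is within $\delta D$ of a
multiple of $q$. It lies in $[0,2D]$, so it is at most $\delta D$. It is also
twice the Hamming distance between the codewords $s_S$ and $f_S$. Hence
$s_S=f_S$.
\end{proof}

\section{Applying Theorem~\ref{main} to prove Theorems~\ref{t1}
and~\ref{t2}}\label{s3}

We alternate between two reductions. The first turns a $1$-circuit into a much
smaller $2$-circuit, at no cost. The second turns a $2$-circuit into a slightly
larger $1$-circuit, at a small cost.

\subsection{Shrinking a circuit}

\begin{lemma}\label{shrink}
Let $d$ be sufficiently large. A relation with a $1$-circuit of size $d$ has a
reduction of error at most $2/d$ whose target has a $2$-circuit of size
$d^{0.97}$. Its only box is the whole space, so its cost is $0$. Its length is
at least $d$ and at most $O(d\log d)$.
\end{lemma}

The proof occupies this subsection. We share the values of all the wires of the
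circuit. Once most of the shared numbers are known to be small, a few quadratic
identities verify them. Smallness follows from the equality of two strings, one
determined by foreheads $1,2$ and the other by foreheads $3,\dots,k$. This
equality is reduced to a similar one of half the length, and so on.

By adding unused inputs, which increases $d$ by at most a constant factor, we
may assume that $d=B^{32}$ with $B=2^\beta$ for an integer $\beta$, and that the
circuit has exactly $d$ inputs and gates. It suffices to obtain a target of size
$O(d^{31/32}\log^3d)$. Put
\[
q=d^6,\qquad A=B^2,\qquad Q=B^3,\qquad \eta=B^{-7},\qquad n_i=64d/2^i .
\]
A residue is identified with its least nonnegative representative unless we say
otherwise.

\paragraph{Choosing the extension}
Let $w(x)\in\{0,1\}^d$ list the values of the inputs and gates of the circuit.
Share $w(x)$ in $\Z_q^d$. Call the shares $v_1,\dots,v_k$ and their sum $s$.

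Replace each entry $a$ of $v_1+v_2\in\Z_q^d$ by the $64$ digits, in base $A$, of
$\lfloor a/d^2\rfloor<d^4=A^{64}$. This gives a string
$f^{(0)}\in\{0,\dots,A-1\}^{n_0}$. Obtain $g^{(0)}$ in the same way from
$-(v_3+\dots+v_k)$.

In round $i$, for $i=0,\dots,\beta-1$, share $f^{(i)}$ in $\Z_Q^{n_i}$, with
shares $y^{(i)}_1,\dots,y^{(i)}_k$. In each of the two vectors
\begin{equation}\label{two}
y_1^{(i)}+y_2^{(i)}-f^{(i)}\qquad\text{and}\qquad
-\bigl(y_3^{(i)}+\dots+y_k^{(i)}\bigr)
\end{equation}
of $\Z_Q^{n_i}$, replace every entry $a$ by $\lfloor a/A\rfloor<B$, and then join
the entries in consecutive pairs to form digits in base $A$. The resulting
strings, of length $n_{i+1}$, are $f^{(i+1)}$ and $g^{(i+1)}$ respectively.

All these strings are defined whether or not the shares are valid. Each
$f^{(i)}$ depends only on $\{1,2\}$, and each $g^{(i)}$ only on $\{3,\dots,k\}$.
For random valid shares, each of these strings is uniformly distributed. The
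length of the extension is $\Theta(d\log d)$.

\paragraph{The free tests}
Fix a round $i$, and omit $i$ from the notation. Define vectors in $\Z_Q^n$ by
\[
\sigma=y_1+\dots+y_k,\qquad \bar y_l=y_l-\sigma=-\sum_{p\ne l}y_p
\quad(l=1,k).
\]
Note that player $l$ knows $\bar y_l$. Define two integer vectors, coordinate by
coordinate, by
\begin{align*}
U&=\bar y_k^2-y_k^2+2y_k(y_1-\bar y_1)-2f(y_k-\bar y_k)+f^2,\\
W&=\bar y_k^2-y_k^2+2y_k(y_1-\bar y_1)-2g(y_1-\bar y_1)+g^2 .
\end{align*}
Their entries have absolute value at most $11B^6$. For $l=1,k$, let $J_l$ be the
set of coordinates at which $y_l<2A$ or $y_l\ge Q-2A$, and put $J=J_1\cup J_k$.

Suppose that $j\notin J$ and that $\sigma_j$ has a representative
$\tau\in(-A,2A)$. Then $y_1-\bar y_1=y_k-\bar y_k=\tau$ holds over the integers
at coordinate $j$. Therefore
\begin{equation}\label{squares}
U_j=(\tau-f_j)^2,\qquad W_j=(\tau-g_j)^2 .
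\end{equation}

Ten monomials occur in $U$ and $W$, and each is known to some player. This is
where we use $k\ge4$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Player $1$ & Player $2$ & Player $3$ & Player $k$\\
\hline
$y_k^2,\ y_k\bar y_1,\ g\bar y_1,\ g^2$ & $y_ky_1,\ gy_1$ & $fy_k,\ f^2$ &
$\bar y_k^2,\ f\bar y_k$\\
\hline
\end{tabular}
\end{center}
For random valid shares, each monomial is the square of a uniform vector or the
product of two independent uniform vectors. Its $n$ coordinates are thus
independent and identically distributed, with a mean that depends only on $B$.
The free tests require, in every round, that the average of the coordinates of
each monomial be within $\eta$ of this mean.

In $U$ and $W$ the means cancel in pairs, except for the common mean $\mu$ of
$f^2$ and $g^2$. So every input that passes the free tests satisfies
\begin{equation}\label{totals}
\Bigl|\sum_{j=1}^nU_j-\mu n\Bigr|\le11\eta n,\qquad
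\Bigl|\sum_{j=1}^nW_j-\mu n\Bigr|\le11\eta n .
\end{equation}
The sums over the large set $[n]\setminus J$ can therefore be estimated by
reading only the small set $J$.

\paragraph{The protocol}
For a gate $j$ fed by $j'$ and $j''$, put $t_j=s_{j'}+s_{j''}+2s_j-2$. Let
\[
\Phi=\sum_{\text{inputs }j}(s_j-w_j(x))^2+\sum_{\text{gates }j}t_j(t_j-1)
+1-s_{\mathrm{out}},
\]
where $\mathrm{out}$ is the output of the circuit. If $s\in\{0,1\}^d$, then
$t_j\in\{0,1\}$ exactly when $s_j$ is the NAND of $s_{j'}$ and $s_{j''}$. For
such $s$ we thus have $0\le\Phi\le6d+1<q$, with $\Phi=0$ if and only if $s=w(x)$
and the circuit accepts $x$. The target is the set of inputs that pass the
following checks.

\begin{center}
\fbox{\begin{minipage}{5.8in}
\begin{protocol}[the target in Lemma~\ref{shrink}]\mbox{}
\begin{enumerate}
\item Check that $f^{(\beta)}=g^{(\beta)}$.
\item In each round, check that $|J_1|,|J_k|\le8n/B$, that $f_j=g_j$ for all
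$j\in J$, and that both $\sum_{j\in J}U_j$ and $\sum_{j\in J}W_j$ are at least
$(\mu-11\eta)n$.
\item In each round, check that $P_{n,300n/B}(\sigma-f)=0$ modulo $Q$.
\item Let $z_j=s_j(s_j-1)\in\Z_q$. Split $[d]$ into $d/B$ blocks of size $B$.
Check that the sum of $z$ over each block is $0$ modulo $q$, and that
$P_{d,d/B}\,z=0$.
\item Check that $\Phi=0$ modulo $q$.
\end{enumerate}
\end{protocol}
\end{minipage}}
\end{center}

\paragraph{Soundness}
Consider an accepted input. We show, by downward induction on $i$, that
$f^{(i)}$ and $g^{(i)}$ differ in at most $22\eta n_i$ places. For $i=\beta$ this
holds by step~1. Assume it for $i+1$, and consider round $i$. By \eqref{totals}
and step~2,
\begin{equation}\label{outside}
\sum_{j\notin J}U_j\le22\eta n,\qquad \sum_{j\notin J}W_j\le22\eta n .
\end{equation}

Call $j$ \emph{bad} if the $j$th entries of the two vectors in \eqref{two} have
different values of $\lfloor a/A\rfloor$. By induction there are at most
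$2\cdot22\eta n_{i+1}=22\eta n$ bad coordinates. The two vectors differ by
$\sigma-f$. Hence, if $j$ is not bad, $\sigma_j-f_j$ has a representative in
$(-A,A)$, and $\sigma_j$ has one in $(-A,2A)$. Thus \eqref{squares} holds at every
coordinate that is neither bad nor in $J$. By \eqref{outside}, the sum of $U_j$
over these coordinates is at most $22\eta n(1+11B^6)$. Consequently the total
number of coordinates with $\sigma_j\ne f_j$ is at most
\[
\frac{16n}{B}+22\eta n+22\eta n(1+11B^6)\le\frac{300n}{B}.
\]
Step~3 now gives $\sigma=f$, so the shares of this round are valid. In
particular \eqref{squares} applies to every $j\notin J$, with $\tau=f_j$. By
\eqref{outside}, $\sum_{j\notin J}(f_j-g_j)^2\le22\eta n$. Since $f=g$ on $J$,
the induction is complete.

It follows that $f^{(0)}$ and $g^{(0)}$ differ in at most $22\eta n_0\le d/B^2$
places. So all but $d/B^2$ entries of $s$ have a representative in $(-d^2,d^2)$.
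On a block containing no exceptional entry, the numbers $s_j(s_j-1)$, computed
from these representatives, are nonnegative integers with sum at most $Bd^4<q$.
By step~4 they all vanish. Hence $z$ has at most $d/B$ nonzero entries, and the
second check of step~4 gives $z=0$. As $q$ is a power of $2$, this means that
$s\in\{0,1\}^d$. By step~5, $s=w(x)$ and the circuit accepts $x$.

\paragraph{Completeness}
Suppose that the circuit accepts $x$, and choose random valid shares. Steps~3--5
are passed. The two vectors in \eqref{two} coincide, so $f^{(i)}=g^{(i)}$ for all
$i\ge1$. The uniform vector $v_1+v_2$ differs from $-(v_3+\dots+v_k)$ by the
fixed vector $w(x)\in\{0,1\}^d$, so $f^{(0)}\ne g^{(0)}$ with probability at most
$d\cdot d^{-2}$.

In each round $n\ge B^{31}$. By Hoeffding's inequality, a given free test fails
with probability at most $2\exp(-2n\eta^2/Q^4)\le2e^{-2B^5}$. Each coordinate
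lies in $J_l$ independently with probability $4/B$, so $|J_l|>8n/B$ has
probability at most $\exp(-32n/B^2)$. All these events together have probability
at most $2/d$. If none occurs, then $U_j=W_j=0$ for $j\notin J$ by
\eqref{squares}, and \eqref{totals} shows that step~2 is passed.

\paragraph{The size of the target}
In step~1 the circuit reads $f^{(\beta)}$, which depends only on $\{1,2\}$, and
the shares of the last round. These are $O((d/B)\log d)$ bits. Steps~3--5 consist
of $O((d/B)\log d)$ congruences. Apart from the term $f$ in step~3, each is a
polynomial of degree at most $2$ in functions of single foreheads. So each
congruence states that a sum of $O(1)$ residues vanishes, where every residue is
a function of at most two foreheads. We take the bits of these residues as
inputs. Steps~1 and~3--5 therefore have a $2$-circuit of size
$O((d/B)\log^2d)$.

Now consider step~2 in round $i$. Unwinding the definitions, the digits $f_j$ and
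$g_j$, and hence also $U_j$ and $W_j$, are determined by $j$ and by $O(2^i)$
entries of the shares, at positions determined by $j$. They can be computed from
these data with $O(2^i\log^2d)$ gates. For $l=1,k$ the circuit reads a bit saying
whether $|J_l|\le8n/B$, and a list of the first $8n/B$ elements of $J_l$, padded
with blanks. For each forehead $p$ it also reads the entries on that forehead
that are needed for the listed positions. These inputs depend only on $\{l,p\}$.
To avoid counting a position of $J_k$ twice, the circuit skips it when the entry
of $y_1$ shows that it belongs to $J_1$. The size needed is
\[
O\bigl((n_i/B)\,2^i\log^2d\bigr)=O\bigl((d/B)\log^2d\bigr)
\]
per round, and $O(d^{31/32}\log^3d)$ in all. This proves Lemma~\ref{shrink}.
\qed

\subsection{From pairs of foreheads to single foreheads}

The $2$-circuit just constructed is not anchored, so Lemma~\ref{anchored} does
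not apply to it. For $k=4$ and $S=\{1,2\}$, the proof of that lemma would need
the value of $\ip{f_S}{v_3^S}$, which only the last player knows. We replace this
message by a free test. The construction rounds to a random set of centers, as
in the ball partitions of \cite{CCGGP}.

\begin{lemma}\label{pairs}
There is a constant $a\ge1$ such that the following holds for all sufficiently
large $t$ and all $d\ge t$. A relation with a $2$-circuit of size $d$ has a
$3$-reduction of cost $O(\log t)$, error $O(1/t)$ and length $O(d\log d)$, whose
target has a $1$-circuit of size $t^ad\log^2d$.
\end{lemma}

\begin{proof}
Assign each input to a pair $S$ that determines it, and form the codewords
$f_S\in\{\pm1\}^D$ as in Lemma~\ref{anchored}. Again we share every $f_S$, and
the target requires that the sums be codewords whose messages satisfy the
circuit. For pairs containing $k$ we use the modulus and the boxes of that
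lemma. It remains to treat a pair $S\subseteq[k-1]$. Write $f=f_S$.

\paragraph{Choosing the extension}
Let $q$ be the least power of $2$ that is at least $D^2$. Share $f$ in $\Z_q^D$,
with shares $v_1,\dots,v_k$ and sum $s$. Put
\[
\rho=\frac{\delta D}{5\sqrt{\ln t}}\ge2,
\]
and let $K$ be the least power of $2$ that is at least $t^{2+38/\delta^2}$. Let
$\Pi$ be a homogeneous Poisson process in the torus $(\mathbb R/q\Z)^D$, such
that a Euclidean ball of radius $\rho$ contains $t$ points on average. All the
radii below are less than $q/2$, and a difference of two nearby points means its
shortest representative in $\mathbb R^D$.

Let $u_1,u_2,\dots$ be the vectors $v_k-p$, for $p\in\Pi$, whose squared length
is at most $\rho^2+3D$, in lexicographic order. Keep at most the first $K-1$ of
them. Round the entries of $u_j$ to multiples of $1/q$, obtaining $\tilde u_j$
with $\|\tilde u_j-u_j\|\le1$. For $g\in\{\pm1\}^D$, let $j(g)$ be the least $j$
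with $\|\tilde u_j-g\|\le\rho+1$, and let $j(g)=0$ if there is none. Share $j(f)$
in $\Z_K$, with shares $e_1,\dots,e_k$.

Call a point $\alpha$ of the torus \emph{balanced} if
$|\ip{\alpha-p}{f}|<\delta D$ for every $p\in\Pi$ within distance $\rho+2$ of
$\alpha$.

\begin{center}
\fbox{\begin{minipage}{5.8in}
\begin{protocol}[comparing $f$ with the shared codeword $s$]\mbox{}
\begin{enumerate}
\item The free tests require that both $-(v_1+\dots+v_{k-1})=v_k-s$ and $v_k-f$
be balanced.
\item A box specifies values of $e_1,\dots,e_k$ with nonzero sum, and requires
that $j(f)$ be equal to this sum.
\item The target also requires that $j(s)=e_1+\dots+e_k$.
\end{enumerate}
\end{protocol}
\end{minipage}}
\end{center}

\paragraph{The cost of the protocol}
The first free test can be run by player $k$, and the second by any player
outside $S\cup\{k\}$. Since $j(f)$ depends only on $S\cup\{k\}$, step~2 defines
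$3$-boxes, at most $K^k=t^{O(1)}$ of them. The vectors $\tilde u_j$ depend only on
forehead $k$, so step~3 has a $1$-circuit of size $O(KD\log^2D)$. There are
$O(1)$ pairs $S$, and the bounds on the cost, the size and the length follow.

\paragraph{Soundness}
For an accepted input we have $j(s)=j(f)=j\ne0$. Write $u_j=v_k-p$. Both $u_j-s$
and $u_j-f$ have length at most $\rho+2$, so by the free tests
\[
\ip{f-s}{f}=\ip{u_j-s}{f}-\ip{u_j-f}{f}<2\delta D .
\]
The codewords $s$ and $f$ thus differ in fewer than $\delta D$ places, and are
equal. The shares $e_i$ are valid by step~2.

\paragraph{Completeness}
Fix shares $v_i$ with $s=f$, and put $\alpha=v_k-f$. We bound the probabilities,
over $\Pi$, of three events.

First, with probability $e^{-t}$ no point of $\Pi$ lies within distance $\rho$
of $\alpha$.

Second, the expected number of points within distance $\rho+2$ of $\alpha$ is
\[
t(1+2/\rho)^D\le t\exp(10\sqrt{\ln t}/\delta)\le t^2 .
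\]
By the standard bound for spherical caps \cite[Lemma~2.2]{Ba}, at most a
fraction $2\exp(-Dh^2/2R^2)$ of a ball of radius $R$ lies at distance at least
$h$ from a given hyperplane through its center. For $R=\rho+2\le2\rho$ and
$h=\delta\sqrt D$, this is at most $2t^{-25/8}$. So $\alpha$ fails to be balanced
with probability at most $2/t$.

Third, the expected number of points within squared distance $\rho^2+3D$ of
$v_k$ is
\[
t(1+3D/\rho^2)^{D/2}\le t^{1+38/\delta^2}\le K/t .
\]
So there are $K$ or more of them with probability at most $1/t$.

If none of the three events occurs, take $p\in\Pi$ with $\|\alpha-p\|\le\rho$.
Since $\alpha$ is balanced,
\[
\|\alpha-p+f\|^2\le\rho^2+2\delta D+D\le\rho^2+3D .
\]
Hence $v_k-p$ is one of the vectors $u_j$ that are kept. It follows that
$j(f)\ne0$, and all three steps are passed.
\end{proof}

\subsection{The case $k=4$}\label{four}

The next proposition holds for every $k\ge4$.

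\begin{proposition}\label{three}
There is a $\gamma>0$ such that the following holds for all sufficiently large
$L$ and all $2\le d\le2^{2^L}$. A relation with a $2$-circuit of size $d$ has a
$3$-protocol of cost $O(L\log L)$, error $O(L^{-\gamma})$ and length
$O(d\log d)$.
\end{proposition}

\begin{proof}
Let $\gamma=1/(200a)$, with $a$ as in Lemma~\ref{pairs}. Suppose that the current
relation has a $2$-circuit of size $d'>L$. Apply Lemma~\ref{pairs} with
\[
t=L^{\gamma}(\log\log d')^2\le d' .
\]
The target has a $1$-circuit of size $(d')^{1.01}$. Lemma~\ref{shrink} reduces it
to a relation with a $2$-circuit of size $(d')^{0.98}$. This step has cost
$O(\log L)$, error $O(1/t)$ and length $O(d'\log d')$.

Start with $d'=d$ and repeat. Each step lowers $\log\log d'$ by a fixed positive
amount. So there are $O(L)$ steps, their errors sum to $O(L^{-\gamma})$, and their
lengths sum to $O(d\log d)$. When $d'\le L$, finish with one $3$-box for each
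accepted assignment to the inputs of the circuit. This costs at most $L$.
\end{proof}

\paragraph{Choosing the permutation}
We now carry out Recipe~\ref{recipe} for $N=2^m$. Some care is needed to obtain
this order exactly. Apply Lemma~\ref{shrink}, with $d=m^{2/3}$, to the full
relation on one-element sets. The valid shares form a permutation $\Lambda_0$ of
order $2^{m_0}$, where $d\le m_0=O(d\log d)$. We also get free tests $T_0$ and a
relation $R_0$ with a $2$-circuit of size $d^{0.97}$. The set $R_0\cap T_0$ is
contained in $\Lambda_0$ and misses at most a fraction $2/d$ of it.

Let $m_1$ be the length of the protocols given by Proposition~\ref{three} for
circuits of size $m^{0.99}$, with $L=\log\log m$. Then $m_1<m$, and we can write
\[
m-m_1=p\,m_0+e,\qquad 0\le e<m_0,\qquad 0\le p\le m^{1/3}.
\]
Let $\Lambda_1$ be the product of $p$ copies of $\Lambda_0$ and the permutation
$\{x_1+\dots+x_k=0\}$ over $\Z_2^e$. Let $R_1$ be the same product with $R_0$ in
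place of $\Lambda_0$. It has a $2$-circuit of size
$O(pd^{0.97}+e)=O(m^{0.98})$, so the protocol of length $m_1$ applies to it. Its
extension turns $\Lambda_1$ into a permutation $\Lambda$ of order $2^m$.

\paragraph{The choice of $\cA$}
Let $\cA$ consist of the inputs that are accepted by this protocol and pass the
tests $T_0$ in each of the $p$ copies. By soundness, $\cA\subseteq\Lambda$. The
expected fraction of $\Lambda$ outside $\cA$ is at most
$2p/d+O(L^{-\gamma})=o(1)$. Fix the random choices so that the fraction is no
larger.

\paragraph{Conclusion}
For $k=4$ we have carried out Recipe~\ref{recipe} with
$2^{O(L\log L)}=2^{O(\ell_4(N))}$ boxes. Part~2 of Theorem~\ref{main} gives
Theorem~\ref{t1}. Part~1 gives Theorem~\ref{t2}, on letting $\eps$ tend to $0$
slowly enough that $C\le2^{\ell_4(n)}$.

\subsection{The case $k>4$}

If the boxes of a protocol read fewer than $k-1$ foreheads at a time, we need not
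pay for them. Lemma~\ref{anchored} turns their union into a much smaller problem
of the original kind. Put $\nu_3(d)=(\log\log d)^2$, and $\nu_r=\lambda_{r-3}$
for $r\ge4$.

\begin{proposition}\label{all}
Let $3\le r\le k-1$, let $t$ be sufficiently large, and let $d\ge4$ satisfy
$\nu_r(d)\le t$. A relation with a $2$-circuit of size $d$ has an $r$-protocol of
cost $O(t)$, error $O(t^{-\gamma/2})$ and length $O(d\log d)$.
\end{proposition}

\begin{proof}
For $r=3$ use Proposition~\ref{three} with $L=\sqrt t$. Assume the statement for
some $r\le k-2$, and suppose that $\nu_{r+1}(d)\le t$. Put $D_0=d$.

Suppose that the current relation has a $2$-circuit of size $D_j$, and put
$t_j=\nu_r(D_j)$. If $t_j\le t$, we finish with the $r$-protocol with parameter
$t$. Otherwise, take the $r$-protocol with parameter $t_j$. The union of its
boxes has an anchored $r$-circuit of size $2^{O(t_j)}$. We may therefore regard
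this protocol as a reduction of cost $0$ whose target is that union. Follow it by
Lemma~\ref{anchored}. The result is an $(r+1)$-reduction of cost $O(1)$ and error
$O(t_j^{-\gamma/2})$. Its target has a $1$-circuit, and hence a $2$-circuit, of
size
\[
D_{j+1}=2^{Ct_j},
\]
where $C$ is a constant. Since $t_j>t$ is large, we have $D_{j+1}\le D_j/2$ and
$t_{j+1}\le\log^2(Ct_j)\le t_j/2$. So the process stops, the total length is
$O(d\log d)$, and the total error is $O(t^{-\gamma/2})$.

To bound the number of steps, we claim that $t_{j+2}\le\lambda_{r-3}(t_j)$
whenever $t_{j+2}$ is defined. For $r=3$,
\[
t_{j+2}=\log^2\bigl(C\log^2(Ct_j)\bigr)\le\log t_j .
\]
For $r\ge4$ we have $t_{j+1}\le\log^*(2^{Ct_j})$. Hence $D_{j+2}\le t_j$, and the
claim follows by applying $\nu_r=\lambda_{r-3}$. As $t_0\le d$, there are at most
$2\lambda_{r-2}(d)=2\nu_{r+1}(d)\le2t$ steps. The total cost is $O(t)$.
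\end{proof}

For $k\ge5$, choose $\Lambda$ and $\cA$ exactly as in Section~\ref{four}, but use
Proposition~\ref{all}, with $r=k-1$ and $t=\lambda_{k-4}(N)$, in place of
Proposition~\ref{three}. The error is again $o(1)$, and the number of boxes is
$2^{O(\ell_k(N))}$. Theorems~\ref{t1} and~\ref{t2} follow from Theorem~\ref{main}
as before.

\section{Proof of Theorem~\ref{main}}\label{s4}

The argument follows \cite{LPS,AS}. We begin with a partite hypergraph, so no
symmetry of $\cA$ is needed.

\subsection{Induced partial Steiner systems}

Let $\Lambda$, $T=T_1\cap\dots\cap T_k$, the boxes $\cB_j$ and the set $\cA$ be as
in Recipe~\ref{recipe}. Define a $(k-1)$-partite $(k-1)$-graph $G_0$, with parts
of size $N$, by making $e=(x_1,\dots,x_{k-1})$ an edge if $(e,z)\in\cA$ for some
$z$. This $z$ is unique. Put $e$ in the class $F_{z,j}$, where $\cB_j$ is the
first box containing $(e,z)$. There are $(1-o(1))N^{k-1}$ edges and at most
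$M(N)N$ classes.

\begin{lemma}
Every class $F_{z,j}$ is an induced partial Steiner system in $G_0$.
\end{lemma}

\begin{proof}
Two edges of $F_{z,j}$ cannot differ in exactly one coordinate, because $\Lambda$
is a permutation. Now let $e$ be an edge of $G_0$, and suppose that for every
$l<k$ some $e_l\in F_{z,j}$ agrees with $e$ outside coordinate $l$. Then
$(e,z)\in T_l$ for $l<k$, since $(e_l,z)\in T_l$. Also $(e,z)\in T_k$, since $e$
is an edge and $T_k$ does not depend on the last coordinate. Each of the sets
defining $\cB_j$ is independent of some coordinate $l<k$ and contains $(e_l,z)$,
so it contains $(e,z)$. Thus $(e,z)\in\cA\subseteq\Lambda$. Since
$(e_1,z)\in\Lambda$ too, we get $e=e_1\in F_{z,j}$.
\end{proof}

Given $\eps$, fix a large integer $p$, and let $N$ be the largest power of $2$
not exceeding $n/p$. Split $n$ vertices into $\lfloor n/N\rfloor<2p$ parts of size
$N$ and fewer than $N$ isolated vertices. Place a copy of $G_0$ on every set of
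$k-1$ parts. This gives $(1-O(1/p)-o(1))\binom n{k-1}$ edges and at most
$(2p)^{k-1}M(n)n$ classes. The classes remain induced, since an edge whose
$(k-2)$-subsets all lie in edges of one copy must meet the same $k-1$ parts as
that copy. This proves part~1.

\subsection{An upper bound on $h_{k-1}(n,c)$}

Fix $\eps>0$ with $(1-\eps)^kd_k>c$, and take $C$ from part~1. Put
\[
a=\lceil CM(n)/\eps\rceil,\qquad n'=\lfloor(1-\eps)n/a\rfloor ,
\]
so that $n'\to\infty$. Let $G$ be the $(k-1)$-graph on $n'$ vertices given by
part~1. It has at most $CM(n)n'\le\eps n$ classes. Intersecting $G$ with a
randomly placed extremal $K_k$-free $(k-1)$-graph shows that $G$ has a $K_k$-free
subgraph $G'$ with at least $(1-\eps)\,\mathrm{ex}(n',K_k)$ edges.

Replace every vertex of $G'$ by $a$ clones, and every edge by its $a^{k-1}$
lifts. For each class $F$ add a vertex $v_F$. Whenever $Y$ is a $(k-2)$-subset of
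a lift of an edge in $F\cap G'$, add the edge $Y\cup\{v_F\}$. Finally, add
isolated vertices to reach $n$ vertices. The number of edges is at least
$((1-\eps)^kd_k-o(1))n^{k-1}\ge cn^{k-1}$.

Any two vertices of a copy of $K_k$ lie in a common edge. So a copy contains
neither two clones of one vertex nor two of the vertices $v_F$. Since $G'$ is
$K_k$-free, the copy consists of one vertex $v_F$ and a lift of an edge $e$ of
$G'$. All $(k-2)$-subsets of $e$ lie in edges of $F$, and hence $e\in F$.
Conversely, $v_F$ and any lift of an edge in $F\cap G'$ form a copy of $K_k$.

It follows that every lifted edge lies in exactly one copy. As $F$ is a partial
Steiner system, every edge containing $v_F$ lies in exactly $a$ copies. Therefore
$h_{k-1}(n,c)\le a=O_c(M(n))$, which is part~2. \qed

\section{Summary}\label{s5}

The table compares the upper bounds on $h_{k-1}(n,c)$ for fixed $c<d_k$.
Multiplied by $n$, the same expressions bound the number of induced partial
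Steiner systems in a decomposition of a nearly complete $(k-1)$-graph.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & \cite{AS} & From Exactly-$N$ & This paper\\
\hline
$k=4$ & $n^{O(1/\log\log n)}$ & $2^{O(\sqrt{\log n})}$ &
$(\log\log n)^{O(\log\log\log\log n)}$\\
\hline
$k=5$ & $n^{O(1/\log\log n)}$ & $2^{O(\sqrt{\log n})}$ & $2^{O(\log^*n)}$\\
\hline
$k\ge6$ & $n^{O(1/\log\log n)}$ & $2^{O((\log n)^{1/\lceil\log(k-1)\rceil})}$ &
$2^{O(\lambda_{k-4}(n))}$\\
\hline
\end{tabular}
\end{center}

For $k=4$, the few edges removed by the last player matter. Suppose that the
complete $3$-graph splits into $Mn$ induced partial Steiner systems. The pairs
covered by the largest system form a graph with $\Omega(n^2/M)$ edges, each lying
in exactly one triangle. A version of Theorem~\ref{t2} with no missing edges
would therefore go far beyond the construction of Ruzsa and Szemer\'edi
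\cite{RSz}.

Our method does not cover $k=3$. Both Lemma~\ref{shrink} and Lemma~\ref{pairs}
need a player who sees a given pair of foreheads and one more. Nor do we obtain
systems that are induced on sets of vertices. That variant contains the graph
problem: in such a decomposition, the link of a typical $(k-3)$-set is a nearly
complete graph, split into at most as many induced matchings. Finally, we do not
have matching lower bounds. In particular, we do not know whether
$h_3(n,c)\le2^{O(\log^*n)}$ for all $c<d_4$.

\end{document}
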